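# On finitely presented universal pronilpotent Lie algebras and prounipotent groups

Claude

*Autonomous unpublished manuscript*

Let $k$ be a field. A pronilpotent Lie algebra over $k$ is an inverse limit of finite-dimensional nilpotent Lie algebras. It is *countably based* if it is the limit of a sequence, which is the case for every topologically finitely generated one. We call it *universal* if every countably based pronilpotent Lie algebra over $k$ is isomorphic to one of its closed subalgebras. The same words apply to pro-$p$-groups and to prounipotent groups.

Universal pro-$p$-groups are well known. A. Lubotzky and J. Wilson [15] found one with two generators, R. Camina [4] proved that the Nottingham group is universal, and M. Ershov [6] proved that it is finitely presented for odd $p$. This gives a pro-$p$ version of G. Higman's embedding theorem [8] with no recursiveness hypothesis.

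In characteristic zero the group of power series under substitution cannot play this role: its Lie algebra $t^2k[[t]]\,d/dt$ has no abelian subalgebra of dimension two. Embedding theorems for abstract groups or algebras do not apply directly either, since completion need not preserve injectivity. As far as I know, it has been open whether every finitely generated pronilpotent Lie algebra, or prounipotent group, embeds in a finitely presented one.

We answer this question affirmatively. In sect. 4 we prove that, over every field, one explicit pronilpotent Lie algebra with 100 generators and quadratic relations is universal. The same relations define a finitely presented group with universal Malcev completion. In sect. 6 we show that in characteristic zero there is, for every $m$, a universal pronilpotent Lie algebra of type $FP_m$ which is moreover Koszul up to degree $m$. In sect. 7 we observe that no finitely generated example is Koszul in all degrees. We do not obtain type $FP_\infty$, which would be the analogue of the recent result [16] on abstract groups.

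The construction uses a graded variant of the algebras of W. Leavitt [11] and P. Cohn [5]. The argument of sect. 3 adapts that of S. Krstić and J. McCool [10] for Steinberg groups. The invariant theory in sect. 6 is the method of J.-L. Loday, D. Quillen and B. Tsygan [13], [17], extended to nontrivial isotypic components by P. Hanlon [7].

**1.** A graded Lie algebra will mean $L=\bigoplus_{d\ge1}L_d$ with all $L_d$ finite-dimensional. We call $d$ the *weight*. The completion $\widehat L=\prod L_d$ is pronilpotent, and a homogeneous presentation of $L$ is also a pronilpotent presentation of $\widehat L$.

Denote graded duals by $^\vee$. The complex $C^*(L)=\Lambda L^\vee$ is the complex of continuous cochains of $\widehat L$ with trivial coefficients. Denote its cohomology by $H^*(L)$. The spaces $H^1$ and $H^2$ are dual to the spaces of minimal generators and minimal relations.

The algebra $\widehat L$ is of *type $FP_m$* if $H^q(L)$ is finite-dimensional for $q\le m$. We say that $L$ is *Koszul up to degree $m$* if $H^q(L)$ is concentrated in weight $q$ for $q\le m$. This implies type $FP_m$. For $m=2$ it says that $L$ has generators of weight one and quadratic relations.

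Let $\mathfrak u_N$ be the Lie algebra of strictly upper triangular $N\times N$ matrices over $k$, and put $\mathfrak u=\prod_{N\ge2}\mathfrak u_N$.

**Lemma 1.** *A pronilpotent Lie algebra which receives a continuous injective homomorphism from $\mathfrak u$ is universal.*

*Proof.* Let $\mathfrak g=\varprojlim\mathfrak g_i$ be countably based. By Birkhoff's theorem [3], every finite-dimensional nilpotent Lie algebra embeds in $\mathfrak u_N$ for all large $N$. Choose embeddings $\mathfrak g_i\to\mathfrak u_{N_i}$ with $N_1<N_2<\dots$. They give a continuous injection $\mathfrak g\to\mathfrak u$. A continuous injection of linearly compact vector spaces is a homeomorphism onto a closed subspace. ∎

**2.** Let $A$ be the associative algebra, over $k$ or over $\mathbb Z$, with generators $x_0,x_1,y_0,y_1,z$ of weight one and the six relations
$$y_\alpha x_\beta=\delta_{\alpha\beta}z^2,\qquad y_\alpha z=zy_\alpha\qquad(\alpha,\beta\in\{0,1\}).$$
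Let $I$ be the ideal of elements of positive weight.

Order the words by length and then lexicographically, with $y_0,y_1$ the largest letters. The leading words of the relations are $y_\alpha x_\beta$ and $y_\alpha z$, and they have no overlaps. By the diamond lemma [2], $A$ has a basis consisting of the products of a word in $x_0,x_1,z$ and a word in $y_0,y_1$, in this order. Over a field, Anick's resolution [1] then gives
$$\operatorname{Ext}^q_A(k,k)\ \text{ is concentrated in weight } q \text{ and vanishes for } q\ge3. \tag{1}$$
We have not made $z$ central in order to keep this vanishing.

For $N\ge2$ and $1\le i\le N$ consider the binary string
$$1^N\,0\,1^{i-1}\,0^{N-i}=\alpha_1\dots\alpha_{2N}.$$
None of these strings is an initial segment of another. Put
$$X^N_i=x_{\alpha_1}\cdots x_{\alpha_{2N}},\qquad g^N_i=y_{\alpha_{2N}}\cdots y_{\alpha_1}.$$
Cancelling from the middle and moving $z$ to the left, we find that $g^N_iX^N_i=z^{4N}$ and that $g^N_jX^M_l=0$ for $(N,j)\ne(M,l)$.

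For $1\le i<j\le N$ put
$$f^N_{ij}=X^N_i\,z^{(4N+1)(j-i)-4N},\qquad E^N_{ij}=f^N_{ij}\,g^N_j .$$
The exponent of $z$ is positive, and
$$g^N_jf^M_{lr}=0\ \text{ if }(N,j)\ne(M,l),\qquad f^N_{ij}\,g^N_j\,f^N_{jr}=f^N_{ir}. \tag{2}$$
The $E^N_{ij}$ are distinct elements of the basis of $A$, and $E^N_{ij}$ has weight $(4N+1)(j-i)$.

**3.** In this section and the next we treat Lie algebras over $k$ and groups together. In the first case $A$ is taken over $k$, in the second over $\mathbb Z$. In a group $[a,b]=aba^{-1}b^{-1}$. We write $1$ for the trivial element in both cases.

**Lemma 2.** *Suppose that $a$ commutes with $c$, and that $[b,c]$ commutes with both $c$ and $[a,b]$. Then $[a,[b,c]]=[[a,b],c]$.*

*Proof.* In a Lie algebra this follows from the Jacobi identity. In a group put $d=[a,b]$. Then
$$a[b,c]a^{-1}=[db,c]=d[b,c]d^{-1}[d,c]=[b,c][d,c],$$
and $[b,c]$ commutes with $[d,c]$. ∎

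Consider the 100 generators $s_{ij}(a)$, where $i\ne j$ lie in $\{1,\dots,5\}$ and $a\in\{x_0,x_1,y_0,y_1,z\}$. Impose the following relations, in which $a,b$ are letters.

- (R1) $[s_{ij}(a),s_{lr}(b)]=1$ if $j\ne l$ and $i\ne r$.
- (R2) For $i\ne l$ the element $[s_{ij}(a),s_{jl}(b)]$ is the same for all $j\notin\{i,l\}$. Denote it by $s_{il}(ab)$.
- (R3) $s_{il}(y_\alpha x_\beta)=1$ for $\alpha\ne\beta$, $\ s_{il}(y_\alpha x_\alpha)=s_{il}(z^2)$, and $s_{il}(y_\alpha z)=s_{il}(zy_\alpha)$.

Denote the resulting quadratic Lie algebra by $\mathfrak S$ and the resulting finitely presented group by $\Gamma$. Let $e_{ij}$ be the matrix units. There are homomorphisms
$$\rho:\mathfrak S\to\mathfrak{gl}_5(I),\quad s_{ij}(a)\mapsto ae_{ij},\qquad\qquad \rho:\Gamma\to GL_5(A),\quad s_{ij}(a)\mapsto1+ae_{ij}.$$

**Proposition.** *The $s_{ij}$ extend to linear maps $I\to\mathfrak S$, respectively to homomorphisms $(I,+)\to\Gamma$, such that for all $u,v\in I$*
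$$[s_{ij}(u),s_{jl}(v)]=s_{il}(uv)\qquad(i,j,l\text{ distinct}), \tag{3}$$
$$[s_{ij}(u),s_{lr}(v)]=1\qquad(j\ne l,\ i\ne r). \tag{4}$$

*Proof.* We first work with nonempty words in the five letters. Suppose that $s_{ij}(w)$ is defined for words of length at most $d$, and that (3) holds whenever $uv$ has length at most $d$. For $d=2$ this is (R2).

Then (4) holds whenever *each* of $u,v$ has length at most $d$. We check this by induction on the sum of the lengths. For two letters it is (R1). Otherwise we may assume by symmetry that $v=v'v''$. Choose $t\notin\{i,j,l,r\}$. Then $s_{lr}(v)=[s_{lt}(v'),s_{tr}(v'')]$, and $s_{ij}(u)$ commutes with both entries.

Now let $w$ have length $d+1\ge3$ and fix $i\ne l$. For a factorization $w=uv$ into nonempty words and $j\notin\{i,l\}$ put
$$c(j,u)=[s_{ij}(u),s_{jl}(v)].$$
Suppose that $w=uvv'$ and that $i,j,t,l$ are distinct. By the preceding paragraph, Lemma 2 applies to $s_{ij}(u)$, $s_{jt}(v)$, $s_{tl}(v')$. It gives $c(j,u)=c(t,uv)$.

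Thus two elements $c(j,u)$ agree if their indices differ and their factorizations differ. There are three indices and at least two factorizations, so all these elements agree. Define $s_{il}(w)$ to be their common value. This completes the induction on $d$.

By (4) the elements $s_{ij}(w)$ with fixed $i,j$ commute. So $s_{ij}$ extends linearly, respectively additively, to the augmentation ideal of the free algebra. Formula (4) persists. Formula (3) also persists, because the values of $s_{il}$ commute with those of $s_{ij}$ and $s_{jl}$.

By (3) the common kernel of all the $s_{ij}$ is an ideal. By (R3) it contains the defining relations of $A$. Hence the maps factor through $I$. ∎

For a word $w$ of length $d$, the element $s_{ij}(w)$ has weight $d$ in $\mathfrak S$. In $\Gamma$ it lies in the $d$th term of the lower central series.

**4.** For $f,g\in I$ with $gf=0$ and $t\in\{2,\dots,5\}$ put
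$$h_t(f,g)=[s_{1t}(f),s_{t1}(g)].$$
Multiplying $2\times2$ matrices, we get
$$\rho(h_t(f,g))=fg\,e_{11},\quad\text{respectively}\quad \rho(h_t(f,g))=1+fg\,e_{11}. \tag{5}$$

**Lemma 3.** *Let $gf=0$, let $t\ne t'$ lie in $\{2,\dots,5\}$, and let $u\in I$. Then*

(a) $h_t(fu,g)=h_{t'}(f,ug)$;

(b) $[h_t(f,g),s_{1t'}(u)]=s_{1t'}(fgu)$;

(c) *$h_t(f,g)$ commutes with $s_{t'1}(u)$ if $uf=0$.*

*Proof.* (a) Take $a=s_{1t'}(f)$, $b=s_{t't}(u)$, $c=s_{t1}(g)$. Then
$$[c,a]=s_{tt'}(gf)=1,\qquad [a,b]=s_{1t}(fu),\qquad [b,c]=s_{t'1}(ug).$$
The last element commutes with $c$ by (4). It commutes with $[a,b]$ by (3), since $ugfu=0$. Now apply Lemma 2.

(b), (c) Associate to a column $(u,v)^{\mathsf T}$ the element $s_{1t'}(u)s_{tt'}(v)$ of $\Gamma$, and to a row $(u,v)$ the element $s_{t'1}(u)s_{t't}(v)$. By (3) and (4), conjugation by $s_{1t}(f)$ or $s_{t1}(g)$ multiplies columns on the left by the corresponding elementary matrix, and multiplies rows on the right by its inverse. So by (5) conjugation by $h_t(f,g)$ acts as
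$$s_{1t'}(u)\mapsto s_{1t'}(u+fgu),\qquad s_{t'1}(u)\mapsto s_{t'1}(u-ufg).$$
In $\mathfrak S$ use sums instead of products. The adjoint action is then left multiplication on columns and minus right multiplication on rows, and (5) applies in the same way. ∎

Define
$$\varepsilon^N_{ij}=h_t(f^N_{ij},g^N_j)\qquad(1\le i<j\le N).$$
This element does not depend on $t$. Indeed, $f^N_{ij}=X^N_iz^e$ with $e\ge1$, and $g^N_jX^N_i=0$. So by Lemma 3(a) it equals $h_{t'}(X^N_i,z^eg^N_j)$ for every $t'\ne t$, and any two values of $t$ admit a common $t'$. Consequently parts (b) and (c) apply to $\varepsilon^N_{ij}$ for *every* $t'\in\{2,\dots,5\}$.

**Lemma 4.** *One has $[\varepsilon^N_{ij},\varepsilon^N_{jr}]=\varepsilon^N_{ir}$. The elements $\varepsilon^N_{ij}$ and $\varepsilon^M_{lr}$ commute if $(N,j)\ne(M,l)$ and $(N,i)\ne(M,r)$.*

*Proof.* In the first assertion put $(M,l)=(N,j)$. In both assertions we then have $(N,i)\ne(M,r)$. Put
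$$a=\varepsilon^N_{ij},\qquad b=s_{12}(f^M_{lr}),\qquad c=s_{21}(g^M_r),$$
so that $[b,c]=\varepsilon^M_{lr}$. By (2) and Lemma 3, $a$ commutes with $c$, and $[a,b]=s_{12}(f^N_{ij}g^N_jf^M_{lr})$.

If $(N,j)\ne(M,l)$, then $a$ also commutes with $b$, hence with $[b,c]$.

If $(N,j)=(M,l)$, then $[a,b]=s_{12}(f^N_{ir})$. We have $g^N_rf^N_{jr}=g^N_rf^N_{ir}=0$. So Lemma 3 shows that $[b,c]=\varepsilon^N_{jr}$ commutes with $c$ and with $[a,b]$. Lemma 2 gives $[a,[b,c]]=[[a,b],c]=\varepsilon^N_{ir}$. ∎

**Theorem 1.** *Over every field $k$ the finitely presented pronilpotent Lie algebra $\widehat{\mathfrak S}$ is universal.*

*Proof.* By Lemma 4, sending $e_{ij}\in\mathfrak u_N$ to $\varepsilon^N_{ij}$ defines a homomorphism $\bigoplus_N\mathfrak u_N\to\mathfrak S$. The image of $\mathfrak u_N$ lies in weights at least $4N+1$. Hence the map extends to a continuous homomorphism $\mathfrak u\to\widehat{\mathfrak S}$.

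By (5), the composite
$$\mathfrak u\longrightarrow\widehat{\mathfrak S}\overset{\rho}{\longrightarrow}\mathfrak{gl}_5(\widehat I\,) \tag{6}$$
sends $e_{ij}\in\mathfrak u_N$ to $E^N_{ij}e_{11}$. The $E^N_{ij}$ are distinct basis elements of $A$, so (6) is injective. It remains to apply Lemma 1. ∎

In characteristic zero the exponential map gives an equivalence between pronilpotent Lie algebras and prounipotent groups. Hence we obtain

**Corollary 1.** *Over a field of characteristic zero there is a finitely presented prounipotent group, defined over $\mathbb Q$, which contains every countably based prounipotent group as a closed subgroup.*

**Corollary 2.** *The Malcev completion of the finitely presented group $\Gamma$ over any field of characteristic zero is universal.*

*Proof.* Let $\mathfrak m$ be the Lie algebra of this completion. For fixed $N$, the relations of Lemma 4 are the standard defining relations of the unitriangular group $U_N(\mathbb Z)$. So we have homomorphisms $U_N(\mathbb Z)\to\Gamma$ with commuting images. The $N$th image lies in the $(4N+1)$st term of the lower central series. They induce a continuous homomorphism $\mathfrak u\to\mathfrak m$.

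Modulo the elements of weight greater than $d$, the representation $\rho$ is unipotent, for every $d$. It therefore induces $\mathfrak m\to\mathfrak{gl}_5(\widehat I\,)$, with coefficients now in $k$. The composite sends $e_{ij}\in\mathfrak u_N$ to $\log(1+E^N_{ij}e_{11})=E^N_{ij}e_{11}$. It is injective, and Lemma 1 applies. ∎

**Remark.** The same presentation gives a finitely presented universal pro-$p$-group for each prime $p$. Add the relations $s_{ij}(a)^p=1$ for the 100 generators and take the pro-$p$ completion. By (3), $s_{ij}(u)^p=1$ for all $u\in I$. Then $(\varepsilon^N_{ij})^p=1$, since $\varepsilon^N_{ij}$ commutes with $s_{12}(f^N_{ij})$. So $\prod_NU_N(\mathbb F_p)$ maps to our group, and reduction of $\rho$ modulo $p$ shows that this map is injective. Every finite $p$-group embeds in $U_N(\mathbb F_p)$ for large $N$, and we conclude as in Lemma 1.

**5.** From now on $k$ has characteristic zero. Denote by $HC_*(I)$ the homology of Connes' cyclic complex of $I$. It coincides with the reduced cyclic homology of $A$.

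**Lemma 5.** *$HC_q(I)=0$ for $q\ge2$.*

*Proof.* For a connected graded algebra in characteristic zero, Connes' periodicity operator vanishes on reduced cyclic homology, see [12, Th. 4.1.13]. Hence $HC_q(I)$ embeds in the Hochschild homology $HH_{q+1}(A)$.

The minimal graded bimodule resolution of $A$ has terms $A\otimes\operatorname{Tor}^A_q(k,k)\otimes A$. By (1) it has length two. So $HH_{q+1}(A)=0$ for $q\ge2$. ∎

The groups $HC_0(I)$ and $HC_1(I)$ will be removed by passing to a subalgebra and to a central extension, following C. Kassel and J.-L. Loday [9]. Let $\langle I,I\rangle$ be the quotient of $\Lambda^2I$ by the span of the elements
$$ab\wedge c+bc\wedge a+ca\wedge b.$$
Write $\langle a,b\rangle$ for the class of $a\wedge b$, and define $\partial:\langle I,I\rangle\to I$ by $\partial\langle a,b\rangle=ab-ba$. Then $HC_1(I)=\ker\partial$ and $HC_0(I)=\operatorname{coker}\partial$.

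Put $\mathfrak g=\mathfrak{gl}_n(I)$. The formula
$$\omega(P,Q)=\sum_{i,j}\langle P_{ij},Q_{ji}\rangle$$
defines a $GL_n(k)$-invariant 2-cocycle on $\mathfrak g$, and $\partial\omega(P,Q)=\operatorname{tr}[P,Q]$. Define a graded Lie algebra
$$L(n)=\{(P,\xi)\in\mathfrak g\oplus\langle I,I\rangle:\ \operatorname{tr}P=\partial\xi\},\qquad [(P,\xi),(Q,\eta)]=([P,Q],\omega(P,Q)).$$

It is a central extension of $\mathfrak s=\{P\in\mathfrak g:\operatorname{tr}P\in[I,I]\}$ by $HC_1(I)$. Choose a graded projection $\pi:\langle I,I\rangle\to HC_1(I)$. Then $L(n)$ is identified with $\mathfrak s\oplus HC_1(I)$, and the extension has cocycle $\pi\omega$. This identification respects the action of $GL_n$, which is trivial on $HC_1(I)$.

**6.** We can now strengthen Theorem 1.

**Theorem 2.** *Let $k$ have characteristic zero, let $m\ge2$, and let $n\ge2m+1$.*

(1) *The pronilpotent Lie algebra $\widehat{L(n)}$ is universal.*

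(2) *The algebra $L(n)$ is Koszul up to degree $m$. In particular, $\widehat{L(n)}$ has a finite quadratic presentation and is of type $FP_m$.*

*Proof.* (1) We have $n\ge5$. The cocycle $\omega$ vanishes on $(ae_{ij},be_{lr})$ unless $(l,r)=(j,i)$, and such pairs do not occur in (R1)–(R3). So $s_{ij}(a)\mapsto(ae_{ij},0)$ defines a homomorphism $\mathfrak S\to L(n)$ which lifts $\rho$. Since (6) is injective, so is $\mathfrak u\to\widehat{L(n)}$. Apply Lemma 1.

(2) We first describe the cochains of $\mathfrak g$ by invariant theory, and then pass to $L(n)$.

Let $B$ be the tensor algebra on $I^\vee$, with $I^\vee$ in cochain degree one. Give it the differential determined by $d\varphi(a,b)=-\varphi(ab)$ for $\varphi\in I^\vee$. This is the dual of the bar complex, so
$$H^*(B)=\operatorname{Ext}^*_A(k,k).$$
Let $D$ be the quotient of $B^{>0}$ by the span of the graded commutators. Signed cyclic symmetrization identifies $D$ with the dual of Connes' complex, shifted by one. Hence
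$$H^q(D)=HC_{q-1}(I)^\vee. \tag{7}$$

Put $M=M_n(k)$, so that $\mathfrak g=M\otimes I$. To $\varphi\in I^\vee$ associate the matrix-valued cochain $\widetilde\varphi(P\otimes a)=\varphi(a)P$. This extends to a homomorphism of graded algebras
$$B\to C^*(\mathfrak g)\otimes M,\qquad\varphi\mapsto\widetilde\varphi,$$
where $M$ is a trivial $\mathfrak g$-module. It commutes with the differentials. Indeed, for $\varphi\in I^\vee$ both $d\widetilde\varphi$ and $\widetilde{d\varphi}$ take the value $-\varphi(ab)PQ+\varphi(ba)QP$ on $(P\otimes a,Q\otimes b)$. Taking traces gives a map of complexes $D\to C^*(\mathfrak g)^{GL_n}$.

Let $\operatorname{Sym}$ denote the free graded-commutative algebra. Regard permutations $\sigma\in S_m$ as elements of $M^{\otimes m}=\operatorname{End}((k^n)^{\otimes m})$. We obtain a $\operatorname{Sym}(D)$-linear map of complexes
$$\Phi:\operatorname{Sym}(D)\otimes B^{\otimes m}\otimes k[S_m]\longrightarrow\bigl(C^*(\mathfrak g)\otimes M^{\otimes m}\bigr)^{GL_n},$$
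$$\psi_1\cdots\psi_s\otimes\varphi_1\otimes\dots\otimes\varphi_m\otimes\sigma\ \longmapsto\ \operatorname{tr}\widetilde\psi_1\cdots\operatorname{tr}\widetilde\psi_s\cdot(\widetilde\varphi_1\otimes\dots\otimes\widetilde\varphi_m)\,\sigma .$$

**Lemma 6.** *The map $\Phi$ is bijective in cochain degrees $q\le n-m$.*

*Proof.* Identify $M$ with its dual by the trace form. By the fundamental theorems of invariant theory, the natural map
$$k[S_{q+m}]\to(M^{\otimes(q+m)})^{GL_n}$$
is bijective for $n\ge q+m$, see [12, Ch. 9]. So the degree $q$ part of the target of $\Phi$ is the space of coinvariants
$$\bigl((I^\vee)^{\otimes q}\otimes k[S_{q+m}]\bigr)_{S_q}.$$
Here $S_q$ acts on the first factor by signed permutations and on the second by conjugation.

Call the last $m$ of the $q+m$ points marked. A permutation of the $q+m$ points is uniquely described by the following data:

- its cycles which contain no marked point;
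- for each marked point, the sequence, possibly empty, of unmarked points which follow it before the next marked point;
- the permutation of the marked points obtained by deleting the unmarked ones from all cycles.

Label the unmarked points by elements of $I^\vee$ and take coinvariants. The three kinds of data give, respectively, $\operatorname{Sym}(D)$, $B^{\otimes m}$ and $k[S_m]$. In the invariant attached to the permutation, an unmarked cycle contributes the trace of the product of its matrices, and a sequence contributes the product itself. This is the map $\Phi$. ∎

We now pass to $L(n)$. Let $Z\subset D^1$ be the space of cocycles, so $Z=(I/[I,I])^\vee$. Its image in $\mathfrak g^\vee$ is the annihilator of $\mathfrak s$. Hence $C^*(\mathfrak s)=C^*(\mathfrak g)/(Z)$.

Let $Y=HC_1(I)^\vee$, placed in cochain degree one. For $\lambda\in Y$ the skew form
$$\varphi_\lambda(a,b)=-\tfrac12\,\lambda\pi\langle a,b\rangle$$
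defines a cocycle in $D^2$. The map $\lambda\mapsto[\varphi_\lambda]$ is an isomorphism $Y\to H^2(D)$, and $\operatorname{tr}\widetilde\varphi_\lambda=-\lambda\pi\omega$. By sect. 5,
$$C^*(L(n))=\bigl(C^*(\mathfrak g)/(Z)\bigr)\otimes\Lambda Y,\qquad d\lambda=\operatorname{tr}\widetilde\varphi_\lambda .$$

Accordingly put $D'=(D/Z)\oplus Y$, with $d\lambda=\varphi_\lambda$. By construction $H^1(D')=H^2(D')=0$. By (7) and Lemma 5 the higher cohomology also vanishes. So $D'$ is acyclic. As $k$ has characteristic zero, the cohomology of $\operatorname{Sym}(D')$ is $k$, in degree and weight zero.

Taking $GL_n$-invariants is exact, and $GL_n$ acts trivially on $Z$ and $Y$. Since $n-m\ge m+1$, Lemma 6 shows that the induced map of complexes
$$\operatorname{Sym}(D')\otimes B^{\otimes m}\otimes k[S_m]\longrightarrow\bigl(C^*(L(n))\otimes M^{\otimes m}\bigr)^{GL_n}$$
is bijective in degrees at most $m+1$. It preserves weights. Therefore for $q\le m$
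$$\bigl(H^q(L(n))\otimes M^{\otimes m}\bigr)^{GL_n}\ \cong\ \bigl(\operatorname{Ext}^*_A(k,k)^{\otimes m}\bigr)^q\otimes k[S_m]. \tag{8}$$
By formula (1) of sect. 2, the right-hand side is concentrated in weight $q$.

Finally, every irreducible $GL_n$-constituent of $C^q(L(n))$ occurs in $M^{\otimes j}$ for some $j\le q$. Since $M$ contains the trivial representation, for $q\le m$ it occurs in $M^{\otimes m}$, which is self-dual. So every nonzero weight component of $H^q(L(n))$ contributes to the left-hand side of (8). Hence $H^q(L(n))$ is concentrated in weight $q$ for all $q\le m$. ∎

**Corollary 3.** *Over a field of characteristic zero there is, for every $m$, a universal prounipotent group of type $FP_m$.*

**7.** In the Koszul assertion of Theorem 2 one cannot take $m=\infty$.

**Proposition.** *Let $L$ be a graded Lie algebra in characteristic zero such that $H^q(L)$ is concentrated in weight $q$ for every $q$. Then $\widehat L$ is not universal.*

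*Proof.* Put $r=\dim L_1$. The weight $q$ part of $C^q(L)$ is $\Lambda^qL_1^\vee$, so $H^{r+1}(L)=0$. For a prounipotent group, the vanishing of $H^{r+1}$ with trivial coefficients implies cohomological dimension at most $r$, and this bound passes to closed subgroups [14]. Hence $\widehat L$ has no abelian subalgebra of dimension $r+1$. ∎

Unlike the Nottingham group, our examples are not just infinite. The homomorphism $A\to k[x_0]$ which kills the other four generators gives them proper infinite-dimensional quotients.

**Problem.** *In characteristic zero, is there a universal pronilpotent Lie algebra of type $FP_\infty$? Is there a finitely presented one which is just infinite?*
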